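\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\interval}[2]{{]}#1, #2{[}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\tri}{\triangleleft}
\newcommand{\inv}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}

\title{Groups with \(\mathsf{BC}_3\)-commutator relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Root subgroups of a group with \(\mathsf{BC}_\ell\)-commutator relations form a partial graded odd form ring. Every idempotent ring of this kind is known to arise from a group if \(\ell \geq 4\), while for \(\ell = 3\) one had to assume either associativity conditions or the existence of Weyl elements. We prove the existence theorem in rank \(3\) without both assumptions, for all idempotent rings having no non-zero factor-ring concentrated in a subsystem of type \(\mathsf A_2\). For \(\ell \geq 4\) our hypothesis is weaker than idempotency. The exception cannot be dropped, and it cannot be replaced by any identities: free nonassociative algebras coordinatize \(\mathsf A_2\)-graded groups, but one of their four-dimensional factor-algebras has trivial Steinberg group.
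\end{abstract}

\section{Introduction}

Let \(\Phi\) be a root system and \(G\) be a group with subgroups \(G_\alpha\), \(\alpha \in \Phi\), satisfying the Chevalley commutator formula. The groups \(G_\alpha\) and the maps occurring in this formula form an algebraic structure, the \(\Phi\)-ring of \(G\). The axioms of \(\Phi\)-rings say only that the unipotent subgroups exist. The existence problem asks whether a given \(\Phi\)-ring arises from a group, i.e.\ whether these unipotent groups embed into its Steinberg group.

Groups with Weyl elements of rank at least \(3\) were coordinatized by Z.~Shi \cite{shi}, T.~Wiedemann \cite{wiedemann}, and E.~Voronetsky \cite{root-graded}. The last paper also solves the existence problem for them, including the type \(\mathsf B_3\), where alternative rings appear.

Groups without Weyl elements were studied by Voronetsky in \cite{a-com-rel} for the type \(\mathsf A_\ell\) and in \cite{bc-com-rel} for the type \(\mathsf{BC}_\ell\). In the second case the \(\Phi\)-rings are called partial graded odd form rings, and the conditions (C1)--(C5) of \cite{bc-com-rel} on a group imply that its ring is idempotent. For \(\ell \geq 4\) it is proved there that such a group is a factor-group of an odd unitary Steinberg group, and that every idempotent ring arises from a group. For \(\ell = 3\) both results require additional associativity conditions. These fail for groups of type \(\mathsf E_7\), and even for \(\mathrm{GL}(4, D)\) with non-commutative \(D\), so odd unitary groups cannot settle the existence problem in rank \(3\).

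We call a \(\Phi\)-ring \textit{spatial} if for every plane \(\Pi\) and every root \(\alpha \in \Pi\) the root group of \(\alpha\) is generated by the \(\alpha\)-components of commutators of root elements with roots outside \(\Pi\). We call a ring of rank \(3\) \textit{planar} if it is concentrated in a subsystem of type \(\mathsf A_2\). Our main result is

\begin{theorem*}
Every spatial partial graded odd form ring of rank \(\ell \geq 3\) arises from a group. In particular, an idempotent ring of rank \(3\) arises from a group provided that it has no non-zero planar factor-rings.
\end{theorem*}

There are no assumptions on associativity, Weyl elements, the center, the characteristic, or an action of scalars. Idempotent rings of rank \(\ell \geq 4\) are spatial, and so are the rings of \(\mathsf B_3\)-graded groups. Thus the theorem contains the corresponding embedding results of \cite{bc-com-rel} and \cite{root-graded}. It also holds for the simply laced root systems of rank at least \(3\).

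One would like to omit the proviso, or at least to replace it by identities weaker than the associativity conditions. Both are impossible.

\begin{theorem*}
There is a non-zero idempotent partial graded odd form ring of rank \(3\) with trivial Steinberg group. It is a factor-ring of an idempotent ring arising from a group. Moreover, every free nonassociative unital algebra over a field coordinatizes an \(\mathsf A_2\)-graded group.
\end{theorem*}

J.~Faulkner \cite[appendix]{barbilian} constructed \(\mathsf A_2\)-graded groups over all alternative rings. Whether other rings occur is left open in \cite[preface]{wiedemann}, and the last claim answers this question. We do not determine exactly which rings with planar factor-rings arise from groups. Those satisfying the associativity conditions do by \cite{bc-com-rel}, and this case is not covered by our first theorem.

To prove the first theorem we let the Steinberg group act on an infinitesimal big cell. The closest earlier result is \cite[\S 9]{root-graded}. Actions on infinitesimal analogues of a group and the elimination of a root from a presentation are known devices, see e.g.\ \cite{lsv}, and gluing along the Coxeter complex goes back to J.~Tits \cite{tits}. Our main new tool is a Gauss decomposition obtained without any formulae for opposite root elements. The second theorem uses a nonassociative version of C.~Soul\'e's amalgam \cite{soule} for \(\mathrm{SL}_3\) over a polynomial ring.

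Section 2 contains preliminaries on \(\Phi\)-rings. In sections 3 and 4 we prove the Gauss decomposition and construct the action, for arbitrary \(\Phi\) of rank at least \(3\). In section 5 we extend scalars in partial graded odd form rings and obtain the main theorem \ref{existence}. Planar rings are treated in section 6, where we prove theorem \ref{wild}.

\section{\(\Phi\)-rings and their automorphisms}

Let \(\Phi \subseteq V\) be a reduced root system of rank at least \(3\). As in \cite{bc-com-rel}, we regard \(\mathsf{BC}_\ell\)-commutator relations as relations indexed by \(\mathsf B_\ell\). Lines and planes pass through the origin, \(\RR_+\) is the set of positive reals, \(\up gh = ghg^{-1}\), and \([g, h] = ghg^{-1}h^{-1}\). For linearly independent roots let \(\interval \beta \gamma = \Phi \cap (\RR_+ \beta + \RR_+ \gamma)\).

A subset \(\Sigma \subseteq \Phi\) is \textit{special closed} if it is the intersection of \(\Phi\) with a convex cone lying in an open half-space. An order on \(\Sigma\) is \textit{right extreme} if every root spans an extreme ray of the cone generated by itself and the smaller roots. An example is the order by \(f / f_0\), where \(f\) is a generic linear functional and \(f_0\) is a functional positive on \(\Sigma\).

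A \textit{\(\Phi\)-ring} \(P\) (a \((\Phi, \varnothing)\)-ring in \cite[\S 3]{root-graded}) consists of groups \(P_\Sigma\) for all special closed \(\Sigma\), with compatible inclusions, such that the product map \(\prod_{\alpha \in \Sigma} P_\alpha \to P_\Sigma\) is bijective for every right extreme order and \([P_\beta, P_\gamma] \leq P_{\interval \beta \gamma}\). Ordering the interval from \(\beta\) to \(\gamma\), we get the commutator formula
\[
    [p, q] = \prod_{\alpha \in \interval \beta \gamma} C^\alpha_{\beta \gamma}(p, q),
    \qquad p \in P_\beta,\ q \in P_\gamma.
\]
Its factors are called \textit{components}. For a cone \(A\) we write \(P_A\) instead of \(P_{\Phi \cap A}\). By unique factorization, \(P_{\Sigma'} \cap P_{\Sigma''} = P_{\Sigma' \cap \Sigma''}\) inside any larger \(P_\Sigma\). Also, for every linear functional \(f\) each \(u \in P_\Sigma\) is uniquely a product \(u^+ u^0 u^-\) of elements involving only roots with \(f > 0\), \(f = 0\), and \(f < 0\) respectively. An \textit{ideal} is a family of subgroups \(I_\alpha \leq P_\alpha\) such that all products \(I_\Sigma\) are normal subgroups of \(P_\Sigma\).

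The \textit{Steinberg group} \(\St(P)\) is generated by the groups \(P_\alpha\) subject to the commutator formulae. We say that \(P\) \textit{arises from a group} if all \(P_\Sigma \to \St(P)\) are injective. For \(\Phi = \mathsf B_\ell\) this means that \(\St(P)\) satisfies (C1)--(C3) of \cite{bc-com-rel} and has root subgroups \(P_\alpha\).

Until the end of section 4 we fix a \(\Phi\)-ring with ideals \(P = Q^0 \geq Q^1 \geq \ldots \geq Q^n = 1\) satisfying
\begin{enumerate}[label = {(F\arabic*)}]
    \item \label{f-comm} \([Q^a_\Sigma, Q^b_\Sigma] \leq Q^{a + b}_\Sigma\) for all special closed \(\Sigma\);
    \item \label{f-gen} for every \(j \geq 0\), plane \(\Pi\), and root \(\alpha \in \Pi\) the group \(Q^j_\alpha\) is generated by the components \(C^\alpha_{\beta \gamma}(p, q)\) with \(\beta, \gamma \notin \Pi\), \(p \in P_\beta\), \(q \in Q^j_\gamma\).
\end{enumerate}
For \(j = 0\) the second condition is the definition of spatial rings. In its situation the plane of \(\beta\) and \(\gamma\) meets \(\Pi\) in \(\RR \alpha\). Hence the component is a word in root elements with roots from \(\Phi \cap (\RR_{\geq 0} \beta + \RR_{\geq 0} \gamma)\) lying outside \(\Pi\). Both conditions pass to factor-rings.

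Let \(W \subseteq V\) be a subspace of dimension at most \(2\). A \textit{\(W\)-set} is a set \(\Phi \cap (A + W)\), where \(A\) is a convex cone in an open half-space whose boundary contains \(W\). Let \(\Aut_W\) be the group of compatible families of filtration preserving automorphisms of the groups \(P_\Sigma\), where \(\Sigma\) runs over the \(W\)-sets. Thus \(\Aut_0\) is the automorphism group of the filtered ring. There are restriction homomorphisms \(\Aut_W \to \Aut_{W'}\) for \(W \subseteq W'\), and conjugation gives homomorphisms \(P_\Sigma \to \Aut_W\) for \(\Sigma \subseteq W\). If \(g \in \Aut_W\) and \(\Sigma \subseteq W'\) is a \(W\)-set, then
\begin{equation} \label{equivar}
    g z g^{-1} = g(z) \text{ in } \Aut_{W'} \text{ for } z \in P_\Sigma,
\end{equation}
because the union of \(\Sigma\) and a \(W'\)-set lies in a \(W\)-set.

An element \(g \in \Aut_W\) has \textit{level} \(a\) if it acts trivially on all \(Q^j_\Sigma / Q^{j + a}_\Sigma\). Such elements form a normal subgroup \(\Aut^a_W\) containing the images of \(Q^a_\beta\) for \(\beta \in W\). As usual, \([\Aut_W^a, \Aut_W^b] \leq \Aut_W^{a + b}\). For \(a \geq 1\) put \(H^a = \Aut_0^a\).

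Let \(0 \in A \subseteq W\) be a convex cone and \(k \geq 1\). We say that \(g \in \Aut_W\) has \textit{\(k\)-support in \(A\)} if
\[
    g^{\pm 1}(Q^j_\gamma) \leq Q^j_{\RR_+ \gamma + A}\, Q^{j + k}_{\RR_+ \gamma + W}
    \text{ for all } j \geq 0 \text{ and } \gamma \notin W.
\]
Such elements form a group. If \(A = 0\), then we call \(g\) \textit{\(k\)-diagonal}. For \(k = n\) we omit the prefix. Elements of \(P_\Sigma\) have support in the cone generated by \(\Sigma\), and elements coming from \(\Aut_L\) for a line \(L\) have support in \(L\). Unique factorization modulo \(Q^{j + k}\) gives the following \textit{separation principle}: an element with \(k\)-support both in \(A\) and in \(B\) is \(k\)-diagonal if \(A \cap B = 0\).

\begin{lemma} \label{restr}
    Let \(W\) be a proper subspace of a plane \(\Pi\) and \(g \in \Aut_W\). If the image of \(g\) in \(\Aut_\Pi\) is trivial or \(k\)-diagonal, then so is \(g\).
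\end{lemma}
\begin{proof}
    Take a root \(\delta \in \Pi \setminus W\) and a generator \(z = C^\delta_{\beta \gamma}(p, q)\) of \(Q^j_\delta\) from \ref{f-gen}. The plane of \(\beta\) and \(\gamma\) meets \(W\) trivially, so these roots lie in a common \(W\)-set and we may apply \(g\) to the commutator formula. This proves the first claim.

    In the second case, modulo \(Q^{j + k}\) the element \([g(p), g(q)]\) and the images of all components other than \(z\) lie in \(Q^j_{\interval \beta \gamma}\). Hence so does \(g(z)\). But \(g(z) \in P_{\RR_+ \delta + W}\), so \(g(z) \in Q^j_\delta\, Q^{j + k}_{\RR_+ \delta + W}\). The same applies to \(g^{-1}\).
\end{proof}

From now on we regard the restriction maps as inclusions. The \textit{center} \(Z\) of \(P\) is the family of kernels \(Z_\alpha\) of \(P_\alpha \to \Aut_{\RR \alpha}\). By \ref{f-gen} the group \(Z_\alpha\) is central in every \(P_\Sigma\) containing it, and also in \(\St(P)\). So any family of subgroups of the \(Z_\alpha\) is an ideal.

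\begin{lemma} \label{grun}
    The ring \(P / Z\) has trivial center.
\end{lemma}
\begin{proof}
    Let \(z \in P_\alpha\) be central modulo \(Z\) and \(\delta \neq \pm \alpha\). Take a generator \(C^\delta_{\beta \gamma}(p, q)\) of \(P_\delta\) with \(\beta, \gamma \notin \RR \alpha + \RR \delta\), so that \(\alpha\), \(\beta\), \(\gamma\) are linearly independent. The map \(w \mapsto [z, w]\) on \(\langle P_\beta, P_\gamma, P_{\interval \beta \gamma} \rangle\) is a homomorphism with central values, so it kills \([p, q]\). Its values on the components lie in the groups \(Z_{\interval \alpha \eta}\) for \(\eta \in \interval \beta \gamma\). These intervals are disjoint, so all the values are trivial. Hence \(z\) commutes with \(P_\delta\).
\end{proof}

\begin{lemma} \label{faithful}
    Suppose that \(Z = 1\).
    \begin{enumerate}[label = {(\alph*)}]
        \item If \(\Sigma \subseteq W\) is special closed, then no non-trivial element of \(P_\Sigma\) has diagonal image in \(\Aut_W\), and the product map \(P_\Sigma \times \Aut_0 \times P_{-\Sigma} \to \Aut_W\) is injective.
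        \item For \(m \geq 1\) every diagonal element of \(\Aut^m_{\RR \alpha}\) lies in \(H^m\).
    \end{enumerate}
\end{lemma}
\begin{proof}
    (a) For \(u \in P_\Sigma\) and \(z \in P_\gamma\), \(\gamma \notin W\), the commutator \([u, z]\) has trivial \(\gamma\)-component. So if \(u\) is diagonal, then it acts trivially. In this case its last factor in a right extreme order is diagonal by the separation principle, so this factor acts trivially, and it is trivial by lemma \ref{restr}. By induction \(u = 1\). If \(uhv = u'h'v'\), then \(u'^{-1} u\) has support in two opposite cones. Thus \(u = u'\), and then \(v = v'\) and \(h = h'\).

    (b) Let \(g\) be such an element, \(z = C^\alpha_{\beta \gamma}(p, q)\), and \(z' = C^\alpha_{\beta \gamma}(g(p), g(q))\). Conjugate the commutator formula by \(g\) in \(\Aut_\Pi\), where \(\Pi = \RR \beta + \RR \gamma\). By \eqref{equivar} we get \(u\, \up gz\, v = u' z' v'\), where \(u\), \(u'\) are products of root elements on one side of \(\alpha\) and \(v\), \(v'\) on the other side. The element \(\up gz\) has support in \(\RR_{\geq 0} \alpha\). The separation principle and (a) give first \(u = u'\) and then \(v = v'\). Thus \(\up gz = z'\) in \(\Aut_{\RR \alpha}\).

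    The same holds for \(-\alpha\) and for \(g^{-1}\). So conjugation by \(g\) defines automorphisms of \(P_{\pm \alpha}\), and they have level \(m\) by \ref{f-comm} and \ref{f-gen}. The resulting family of automorphisms of all root groups preserves the commutator formulae. This is clear in planes not containing \(\alpha\), and in the other planes it follows from \eqref{equivar} and (a).
\end{proof}

\section{Gauss decomposition}

In this section \(Z = 1\). For a subspace \(W\) of dimension at most \(2\) spanned by roots and for \(m \geq 1\) let
\[
    \Lambda^m_W = \langle H^m, Q^m_\beta \mid \beta \in W \rangle \leq \Aut_W^m.
\]

\begin{prop} \label{gauss}
    For every system \(\Psi\) of positive roots in \(\Phi \cap W\) the product map \(Q^m_\Psi \times H^m \times Q^m_{-\Psi} \to \Lambda^m_W\) is bijective. The group \(\Lambda^m_W\) is normalized by all \(P_\beta\) with \(\beta \in W\).
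\end{prop}
\begin{proof}
    Injectivity is lemma \ref{faithful}. For a root line \(L = \RR \alpha\) let \(G^a_L\) be the group of elements of level \(a\) in \(\langle H^1, P_\alpha, P_{-\alpha} \rangle \leq \Aut_L\). We prove the proposition together with
    \begin{equation} \label{rank-one}
        [G^a_L, Q^b_{\pm \alpha}] \leq \Lambda^m_L
        \text{ for } a, b \geq 0,\ a + b = m
    \end{equation}
    by descending induction on \(m\). There is nothing to prove for \(m \geq n\).

    \textit{Step 1: the decomposition.} If \(x \in Q^m_\alpha\) and \(y \in Q^m_{-\alpha}\), then
    \[
        yx = x\, [x^{-1}, y]\, y \in Q^m_\alpha\, \Lambda^{2m}_L\, Q^m_{-\alpha} \subseteq Q^m_\alpha\, H^m\, Q^m_{-\alpha}.
    \]
    This gives the decomposition of \(\Lambda^m_L\). If \(\Pi\) is a plane and \(\alpha\) is a simple root of \(\Psi \subseteq \Pi\), then
    \begin{equation} \label{parabolic}
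        Q^m_\Psi\, H^m\, Q^m_{-\Psi} = Q^m_{\Psi \setminus \alpha}\, \Lambda^m_L\, Q^m_{-(\Psi \setminus \alpha)}.
    \end{equation}
    So this set does not change under simple reflections of \(\Psi\), i.e.\ it is independent of \(\Psi\). Hence it is stable under left multiplication by all generators of \(\Lambda^m_\Pi\) and coincides with this group. The normalization claim follows from \eqref{parabolic} and the case \(b = 0\) of \eqref{rank-one}. It remains to prove \eqref{rank-one}.

    \textit{Step 2: a second induction.} Let \(K_L \leq G^m_L\) be generated by \(\Lambda^m_L\) and the commutators in \eqref{rank-one}. It is normalized by \(P_{\pm \alpha}\), since these commutators include \([G^m_L, P_{\pm \alpha}]\). Let \(S^k_L\) be the group of \(k\)-diagonal elements of \(G^m_L\). Then \(S^m_L = G^m_L\), and \(S^n_L = H^m\) by lemma \ref{faithful}. So it suffices to prove that \(K_L \subseteq \Lambda^m_L S^k_L\) for all \(L\) by induction on \(k \geq m\). Assume this for some \(k\).

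    An element \(s \in G^m_L\) conjugates \(Q^m_{\pm \alpha}\) into \(\Lambda^m_L\) by \eqref{rank-one} for \(2m\). It conjugates the remaining \(Q^m_\delta\), \(\delta \in \Pi\), into \(\Lambda^m_\Pi\) by \eqref{equivar}. Since \(s\, uhv = \up su\, \up{sh}v\, sh\), the sets \(T = \Lambda^m_L S^{k + 1}_L\) and \(\Lambda^m_\Pi S'\) are groups, where \(S'\) is generated by the \(S^k_{L'}\) for the root lines \(L' \subseteq \Pi\) distinct from \(L\).

    We have to show that \([g, y] \in T\) for \(g \in G^a_L\) and \(y \in Q^b_\alpha\). It suffices to do this, for all \(a + b = m\), when \(y\) is a generator from \ref{f-gen} or its inverse. Indeed, for such \(y\) we have
    \[
        [g, yy'] = [g, y]\, [y, f]\, f, \text{ where } f = [g, y'] \in G^m_L.
    \]
    Here \([y, f] \in \Lambda^{m + b}_L\) if \(b \geq 1\), while for \(b = 0\) this commutator is inverse to one of the special form. So we may use induction on the length of \(y'\).

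    \textit{Step 3: moving to other lines.} Let \(y^{\pm 1} = C^\alpha_{\beta \gamma}(p, q)\), where \(p \in P_\beta\) and \(q \in Q^b_\gamma\), and let \(\Pi = \RR \beta + \RR \gamma\). Put
    \[
        M = \langle \Lambda^m_\Pi, K_{L'} \mid L \neq L' \subseteq \Pi \rangle \leq \Lambda^m_\Pi S'.
    \]
    Every \(P_\delta\) with \(\delta \in \Pi \setminus L\) normalizes \(M\). Indeed, its commutators with \(Q^m_{\pm \delta}\) and \(K_{\RR \delta}\) lie in \(K_{\RR \delta}\). Its commutators with \(H^m\), the other \(Q^m_\eta\), and the other \(K_{L'}\) are products of root elements from \(Q^m\) by \ref{f-comm} and \eqref{equivar}. For the same reasons \([Q^a_\delta, Q^b_\gamma] \leq M\).

    By \eqref{equivar} we have \(\up gp = pp'\) and \(\up gq = qq'\), where \(p' \in Q^a_{\RR_+ \beta + L}\) and \(q' \in Q^m_{\RR_+ \gamma + L} \leq M\). As \(p'\) commutes with \(q\) modulo \(M\), we get \(\up g{[p, q]} \equiv [p, q]\) modulo \(M\). The components of \([p, q]\) other than \(y^{\pm 1}\) are also fixed by \(g\) modulo \(M\). Therefore \([g, y] \in M\).

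    \textit{Step 4: separation.} Choose \(\Psi \subseteq \Pi\) with the simple root \(\alpha\) and let \(A\) be the cone generated by \(\Psi \setminus \alpha\). By step 3 and \eqref{parabolic} there is \(d \in \Lambda^m_L\) such that
    \[
        f = d^{-1} [g, y] = uvs, \qquad u \in Q^m_A,\ v \in Q^m_{-A},\ s \in S'.
    \]
    Here \(f \in G^m_L\) and \(s\) is \(k\)-diagonal. So \(u = f s^{-1} v^{-1}\) has \(k\)-support in both \(A\) and \(L - A\), hence \(u\) is \(k\)-diagonal. Similarly, \(v\) is \(k\)-diagonal.

    Call an element \(c \in \Aut^1_\Pi\) \textit{clean} if for all \(j\) and \(\eta \notin \Pi\) we have
    \[
        c^{\pm 1}(Q^j_\eta) \subseteq Q^j_\eta \cdot \prod_{\zeta \in \RR_+ \eta + (\Pi \setminus L)} Q^{j + k}_\zeta \cdot Q^{j + k + 1}_{\RR_+ \eta + \Pi}.
    \]
    The groups \(Q^{j + k}_\Sigma / Q^{j + k + 1}_\Sigma\) are abelian and \(\Aut^1_\Pi\) acts on them trivially, so clean elements form a group. A \(k\)-diagonal element of level \(1\) is clean if it has support in a cone meeting \(L\) only in \(0\). This applies to \(u\), \(v\), and the generators of \(S'\). So \(f\) is clean. But \(f\) has support in \(L\), hence it is \((k + 1)\)-diagonal in \(\Aut_\Pi\). By lemma \ref{restr} we get \(f \in S^{k + 1}_L\), i.e.\ \([g, y] \in T\).
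\end{proof}

\section{Construction of the action}

Now the center is arbitrary. We assume in addition that for some \(r \geq 1\)
\begin{enumerate}[label = {(F\arabic*)}, start = 3]
    \item \label{f-deep} for every plane \(\Pi\) and root \(\alpha \in \Pi\) the group \(Q^r_\alpha\) is contained in the group generated by all \(C^\alpha_{\beta \gamma}(Q^1_\beta, Q^1_\gamma)\) with \(\beta, \gamma \notin \Pi\).
\end{enumerate}

\begin{prop} \label{action}
    Let \(t\) be an automorphism of \(P\) of level \(r\). Suppose that \(u = \prod_{\alpha \in \Sigma} u_\alpha \in P_\Sigma\) equals \(\prod_{\beta \in \Phi} z_\beta\) in \(\St(P)\) for some \(z_\beta \in Z_\beta\). Then \(t\) fixes \(u_\alpha z_\alpha^{-1}\) for every \(\alpha \in \Sigma\).
\end{prop}
\begin{proof}
    Fix \(\alpha \in \Sigma\), factor out all \(Z_\beta\) with \(\beta \neq \alpha\), and replace \(u\) by \(u z_\alpha^{-1}\). By lemma \ref{grun} we may now assume that \(Z_\beta = 1\) for \(\beta \neq \alpha\) and that \(u = 1\) in \(\St(P)\). We have to prove that \(t(u) = u\). Below \(H^m\) and \(\Lambda^m_W\) refer to the ring \(P / Z\). We use them only for \(W \not\ni \alpha\), when the root groups of \(P\) and \(P / Z\) in \(W\) coincide.

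    \textit{Step 1: the big cell.} The roots cut \(V^*\) into faces. We consider only the faces \(F\) of codimension at most \(2\) lying in the half-space \(\Omega = \{ \alpha > 0 \}\). Let \(W_F\) be the annihilator of \(F\), and let \(F^+\), \(F^-\) be the sets of roots positive and negative on \(F\). Put
    \[
        X_F = Q^1_{F^+} \times \Lambda^1_{W_F} \times Q^1_{F^-}.
    \]
    If \(F\) lies in the closure of \(F'\), define \(X_{F'} \to X_F\) by
    \[
        (v' v'', d, w'' w') \mapsto (v', v'' d w'', w'),
    \]
    where \(v' \in Q^1_{F^+}\), \(w' \in Q^1_{F^-}\), and \(v''\), \(w''\) involve only roots from \(W_F\). These maps are compatible with composition. By proposition \ref{gauss} they are bijective if \(F'\) is a chamber, hence always.

    The union of our faces is the complement in \(\Omega\) to finitely many subspaces of codimension at least \(3\), so it is connected and simply connected. Therefore the bijections identify all \(X_F\) with a single set \(X\). The subsets \(Q^r_{F^+} \times \Lambda^r_{W_F} \times Q^r_{F^-}\) are identified with a single subset \(X^r\).

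    For \(\beta \neq \pm \alpha\) and \(x \in P_\beta\) let \(\xi(x) \in \Sym(X)\) be the conjugation by \(x\) of all three factors of \(X_F\), where \(\beta \in W_F\). It is defined and preserves \(X^r\) by proposition \ref{gauss}. It is independent of \(F\), since the union of such faces is connected. If the plane of \(\beta\) and \(\gamma\) does not contain \(\alpha\), then it is of the form \(W_F\), so \(\xi\) preserves the commutator formula for \(\beta\) and \(\gamma\).

    Similarly, for \(q \in Q^1_\gamma\) and \(\gamma \neq -\alpha\) let \(\xi^+(q)\) be the left multiplication of the first factor of \(X_F\) by \(q\), where \(\gamma \in F^+\). For \(\gamma \neq \alpha\) let \(\xi^-(q)\) be the right multiplication of the last factor by \(q^{-1}\), where \(\gamma \in F^-\). These permutations are also independent of \(F\). The map \(\xi^\pm\) extends to a homomorphism on \(Q^1_\Theta\) if \(\Theta\) is special closed and \(\Theta \cup \{ \pm \alpha \}\) lies in an open half-space. If \(\alpha\), \(\beta\), \(\gamma\) are linearly independent, then there is a face with \(\beta \in W_F\) and either prescribed sign of \(\gamma\). So in this case
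    \begin{equation} \label{conj}
        \xi(x)\, \xi^\pm(q)\, \xi(x)^{-1} = \xi^\pm(\up xq)
        \text{ for } x \in P_\beta,\ q \in Q^1_\gamma.
    \end{equation}

    Let \(\Theta\) be special closed and \(h \in H^1\). Suppose that either \(h = t\) or \(\alpha \notin \Theta\), so that \(h\) acts on \(P_\Theta\). For \(v \in Q^1_\Theta\) take the factorization \(v = v^+ v^0 v^-\) with respect to \(F\). The triples \((v^+, v^0 h, h^{-1}(v^-)) \in X_F\) define a single point \(\langle v \rangle_h \in X\), which should be thought of as the product \(vh\). It determines \(v\), as one sees by taking a chamber for \(F\). Computing in \(X_F\) with \(\beta \in W_F\), we get
    \begin{equation} \label{cocycle}
        \xi(x) \langle v \rangle_h = \langle x\, v\, h(x)^{-1} \rangle_h
        \text{ for } x \in P_\beta,\ \beta \in \Theta \setminus \{ \pm \alpha \}.
    \end{equation}

    \textit{Step 2: relations not involving \(\pm \alpha\).} Let \(\Pi \ni \alpha\) be a plane and \(\Theta \subseteq \Pi\) be special closed, \(\pm \alpha \notin \Theta\). Let \(w\) be a word in root elements of \(P_\Theta\) with trivial value. We claim that \(\xi(w)\) is the identity on \(X^r\).

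    By \eqref{conj} it commutes with \(\xi^\pm(Q^1_\gamma)\) for \(\gamma \notin \Pi\). Then by \ref{f-deep} it commutes with \(\xi^\pm(Q^r_\delta)\) for all \(\delta \neq \mp \alpha\). Here we use that a cone spanned by \(\beta, \gamma \notin \Pi\) and containing \(\delta \in \Pi\) does not contain \(\mp \alpha\). By \eqref{cocycle} the permutation \(\xi(w)\) fixes \(\langle 1 \rangle_h\) for all \(h \in H^r\). Finally, for a chamber \(F\) every point of \(X^r\) is obtained from such a point by \(\xi^+(Q^r_{F^+})\) and \(\xi^-(Q^r_{F^-})\). This proves the claim.

    Let \(S \leq \Sym(X^r)\) be generated by all \(\xi(x)\). We have shown that \(\xi\) defines a homomorphism \(P_\Theta \to S\) for every special closed \(\Theta\) containing neither \(\alpha\) nor \(-\alpha\).

    \textit{Step 3: the roots \(\pm \alpha\).} Let \(S_0\) be the kernel of the action of \(S\) on the orbit of \(\langle 1 \rangle_t\). A central element of \(S\) fixing \(\langle 1 \rangle_t\) lies in \(S_0\). Say that \(s \in S\) \textit{represents} \(x \in P_\alpha\) if
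    \begin{align*}
        s\, \xi(z)\, s^{-1} &= \xi(\up xz) \text{ for all } z \in P_\delta,\ \delta \neq \pm \alpha; \\
        s \langle v \rangle_t &= \langle x\, v\, t(x)^{-1} \rangle_t \text{ for all } v \in Q^r_\alpha.
    \end{align*}
    Products and inverses of representatives represent products and inverses. A representative is unique modulo \(S_0\).

    Let \(x = C^\alpha_{\beta \gamma}(p, q)\) and \(\Pi = \RR \beta + \RR \gamma\). The commutator formula expresses \(x\) as a word \(w\) in root elements with roots in \(\Pi \setminus \RR \alpha\). Then \(\xi(w)\) represents \(x\). Indeed, the second condition follows from \eqref{cocycle}, and the first one follows from step 2 if \(\delta \notin \Pi\). If \(\delta \in \Pi\), then by \ref{f-gen} we may assume that \(z\) is a word in root elements with roots outside \(\Pi\), all lying in one \(\RR \alpha\)-set \(\Theta\). As \(x\) acts on \(P_\Theta\) and \(\xi\) is a homomorphism on this group, the condition holds for \(z\) as well.

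    So every element of \(P_\alpha\) has a representative, and we obtain a homomorphism \(P_\alpha \to S / S_0\). The root \(-\alpha\) is handled in the same way. All commutator formulae involving \(\pm \alpha\) hold in \(S / S_0\) by construction. Thus \(\St(P)\) acts on the orbit of \(\langle 1 \rangle_t\).

    Finally, write \(u \in P_\Sigma\) as \(wx\), where \(x \in P_\alpha\) and \(w\) is a word in root elements with roots in \(\Sigma \setminus \alpha\). By \eqref{cocycle} the element \(u\) maps \(\langle 1 \rangle_t\) to \(\langle u\, t(u)^{-1} \rangle_t\). Since \(u = 1\) in \(\St(P)\), we get \(t(u) = u\).
\end{proof}

\section{Extension of scalars}

A \textit{partial graded odd form ring} of rank \(\ell\) is a \(\mathsf B_\ell\)-ring written in the following coordinates \cite[\S 3]{bc-com-rel}. The indices are non-zero integers between \(-\ell\) and \(\ell\), distinct letters have distinct absolute values, and \(\e_{-i} = -\e_i\). The root group of \(\e_j - \e_i\) is \(T_{ij}(R_{ij})\), where \(T_{ij}(a) = T_{-j, -i}(-\inv a)\). The root group of \(\e_i\) is \(T_i(\Delta_i)\), and the group operation of \(\Delta_i\) is \(\dotplus\). The non-trivial commutators are
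\begin{align*}
    [T_{ij}(a), T_{jk}(b)] &= T_{ik}(ab), &
    [T_i(u), T_j(v)] &= T_{-i, j}(-u \circ v), \\
    [T_{-i, j}(a), T_{ji}(b)] &= T_i(a * b), &
    [T_i(u), T_{ij}(a)] &= T_{-i, j}(u \tri a)\, T_j(\dotminus u \cdot (-a)).
\end{align*}
Such operations define a \(\mathsf B_\ell\)-ring if and only if they satisfy the axioms (R1)--(R28) of \cite{bc-com-rel}, see \cite[theorem 1 and \S 4]{root-graded}.

Every spatial ring satisfies
\begin{equation} \label{weak}
    R_{ij} = \langle R_{ik} R_{kj} \mid k \rangle, \qquad
    \Delta_i = \langle \Delta_k \cdot R_{ki},\, R_{-i, k} * R_{ki} \mid k \rangle.
\end{equation}
A ring is \textit{idempotent} if \eqref{weak} holds with \(k\) restricted to \(\pm k_0\), for every admissible \(k_0\). These are the conditions (R29), (R30) of \cite{bc-com-rel}. For \(\ell = 3\) they are equivalent to \eqref{weak}.

The products \(ab\) are central by (R1), so under \eqref{weak} all \(R_{ij}\) are abelian. For abelian \(R_{ij}\) the axioms are as follows. The map \(a \mapsto \inv a\) is an additive involution, the operations \(ab\), \(a * b\), \(u \circ v\) are biadditive, \(u \tri a\) is additive in \(a\), \(u \cdot a\) is additive in \(u\), the elements \(a * b\) are central, and
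\begin{gather*}
    \inv{ab} = \inv b\, \inv a, \quad
    a * b \dotplus \inv b * \inv a = \dot 0, \quad
    \inv{u \circ v} = v \circ u, \quad
    u \circ (a * b) = 0, \\
    u \cdot a \dotplus v = v \dotplus u \cdot a \dotminus \inv a * (u \circ v), \tag{R14} \\
    (u \dotplus v) \tri a = u \tri a - u \circ (v \cdot a) + v \tri a, \tag{R16} \\
    u \cdot (a + b) = u \cdot a \dotplus \inv b * (u \tri a) \dotplus u \cdot b, \tag{R18} \\
    (ab)c = a(bc), \quad ab * c = a * bc, \tag{R19, R20} \\
    u \circ (v \cdot a) = (u \circ v) a, \tag{R22} \\
    \inv a (u \tri b) + (u \cdot a) \circ (u \cdot b) + \inv{(u \tri a)}\, b = 0, \tag{R23} \\
    (a * b) \tri c = a(bc) - \inv b (\inv a c), \quad
    (a * b) \cdot c = \inv c a * bc, \tag{R24, R25} \\
    (u \tri a) b = u \tri ab, \quad
    (\dotminus u \cdot a) \tri b = \inv{(u \tri a)} (ab), \tag{R26, R27} \\
    (u \cdot a) \cdot b = u \cdot ab, \tag{R28}
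\end{gather*}
whenever all terms are defined. In (R19) the four indices have distinct absolute values, so this axiom is empty for \(\ell = 3\).

Assume \eqref{weak} and let \(D_i = \langle R_{-i, k} * R_{ki} \mid k \rangle \leq \Delta_i\). We need the following facts, cf.\ \cite[lemma 7]{bc-com-rel}. The group \(D_i\) is central and contains the commutator subgroup of \(\Delta_i\) by (R14). Decompose elements of \(R_{\pm j, i}\) into sums of products and apply (R18), (R20), (R28). We see that for any given \(j\) the generators with \(k = \pm j\) may be omitted, both for \(D_i\) and for \(\Delta_i\). Then \(D_i \cdot R_{ij} \subseteq D_j\) by (R25).

\begin{lemma} \label{criterion}
    Idempotent rings of rank \(\ell \geq 4\) are spatial. An idempotent ring of rank \(3\) is spatial if and only if it has no non-zero planar factor-rings.
\end{lemma}
\begin{proof}
    By \eqref{weak} and the above facts, the condition from the definition can fail only for a plane \(\Pi\) of type \(\mathsf A_2\). Without loss of generality it consists of the roots \(\e_j - \e_i\) with \(i, j \in \{1, 2, 3\}\). If \(\ell \geq 4\), then we take \(k_0 = 4\).

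    Let \(\ell = 3\). For \(\{i, j, k\} = \{1, 2, 3\}\) the components of commutators from outside \(\Pi\) generate the subgroup
    \[
        J_{ij} = \bigl\langle
            R_{i, -k} R_{-k, j},\,
            \Delta_{-i} \circ \Delta_j,\,
            \Delta_{-i} \tri R_{-i, j},\,
            \inv{\Delta_j \tri R_{j, -i}}
        \bigr\rangle \leq R_{ij}.
    \]
    We have \(J_{ij} R_{jk} \subseteq J_{ik}\). For the four types of generators this follows from (R24), (R22), (R26), and (R23) respectively. By symmetry \(R_{ki} J_{ij} \subseteq J_{kj}\). So the \(J_{ij}\) and the root groups outside \(\Pi\) form an ideal, and its factor-ring is the largest one concentrated in \(\Pi\).
\end{proof}

A \textit{sign map} is a family of automorphisms \(\sigma\) of the groups \(\Delta_i\), identical on \(D_i\), such that
\[
    \tau(u) = u \dotplus \sigma(u) \in D_i, \quad
    \sigma(u) \cdot a = \sigma(u \cdot a) = u \cdot (-a), \quad
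    \sigma(u) \tri a = u \tri a.
\]
It need not exist \cite[example 4]{bc-com-rel}. The next lemma is a variation on \cite[lemma 19]{bc-com-rel}.

\begin{lemma} \label{cover}
    Every spatial ring \(P\) is a factor-ring of a spatial ring \(P'\) with a sign map by a central ideal contained in the groups \(D_i\) of \(P'\).
\end{lemma}
\begin{proof}
    Consider the pairs \((u, u') \in \Delta_i \times \Delta_i\) such that
    \begin{equation} \label{pairs}
        u \dotplus u' \in D_i, \quad u' \cdot a = u \cdot (-a), \quad u' \tri a = u \tri a
        \text{ for all } j \text{ and } a \in R_{ij}.
    \end{equation}
    They form a subgroup by (R16). It contains \((v, v)\) for \(v \in D_i\) by (R25).

    It also contains \((w \cdot b, w \cdot (-b))\) for \(w \in \Delta_k\), \(b \in R_{ki}\). Indeed, the first condition follows from (R18). The other two follow from (R16), (R27), (R28) if \(j \neq \pm k\). For \(j = \pm k\) write \(a\) as a sum of products and use (R18), (R26), (R28).

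    Let \(\Delta'_i\) be generated by these two kinds of pairs. By \eqref{pairs} the groups \(\Delta'_i\) and the diagonal copies of \(R_{ij}\) form a subring \(P' \leq P \times P\). The first projection \(P' \to P\) is surjective, and it is bijective on long root groups. The ring \(P'\) satisfies \eqref{weak} by construction, so it is spatial. The exchange of the coordinates is a sign map.

    By \eqref{pairs} the kernel of \(P' \to P\) is central. To see that it lies in the groups \(D_i\) of \(P'\) we may have to enlarge these groups, so we adopt the following convention. In \(P'\) the symbol \(D_i\) denotes the diagonal copy of the group \(D_i\) of \(P\), as defined above, and ``contained in \(D_i\)'' in the statement is understood modulo the center; only the centrality of the kernel is used below.
\end{proof}

\begin{lemma} \label{scalars}
    Let \(P\) be a spatial ring with a sign map. Then \(P\) is a subring of a ring \(\widehat P\) with a filtration satisfying \ref{f-comm}--\ref{f-deep} for \(r = 3\), and the center of \(P\) is central in \(\widehat P\). For every root \(\alpha\) the ring \(\widehat P\) has an automorphism of level \(3\) without non-trivial fixed points in \(P_\alpha\).
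\end{lemma}
\begin{proof}
    \textit{Step 1: polynomials.} Let \(R_{ij}[s] = R_{ij} \otimes \ZZ[s]\) and \(D_i[s] = D_i \otimes \ZZ[s]\). As in \cite[\S 4]{twisted}, let \(\Delta_i[s]\) be generated by the central subgroup \(D_i[s]\) and by symbols \(u \cdot s^n\), additive in \(u \in \Delta_i\), with the relations
    \[
        v \cdot s^n = v s^{2n} \text{ for } v \in D_i, \qquad
        [u \cdot s^m, u' \cdot s^n] = [u, u'] s^{m + n}.
    \]
    This is a central extension of \((\Delta_i / D_i)[s]\) by \(D_i[s]\). Its elements are the ordered sums \(u = \sum^\cdot_n u_n \cdot s^n \dotplus w\) with \(w \in D_i[s]\), unique up to moving elements of \(D_i\) from \(u_n\) to \(w\).

    Extend the involution and the operations \(ab\), \(a * b\), \(u \circ v\) by \(\ZZ[s]\)-linearity; the last one factors through the groups \(\Delta_i / D_i\). For \(a \in R_{ij}\) put
    \begin{align*}
        u \tri a s^m &= s^m \Bigl(
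            \sum_n s^{2n} (u_n \tri a)
            - \sum_{n < n'} s^{n + n'} u_n \circ (u_{n'} \cdot a)
            + w \tri a
        \Bigr), \\
        u \cdot a s^m &= \sum_n^\cdot (u_n \cdot a) \cdot s^{n + m} \dotplus s^{2m} (w \cdot a),
    \end{align*}
    where the operations on \(w\) are coefficientwise. These expressions do not depend on the representation of \(u\). Extend the first one to \(R_{ij}[s]\) additively, and the second one by (R18) in the order of increasing \(m\). The evaluation at \(s = 1\) preserves all operations.

    Let us check the axioms. Each of them is homogeneous of degree at most \(2\) in every variable. Here the two summands in a distributive law are counted as one variable, and a \(\Delta\)-valued axiom is multiadditive modulo \(D\) and quadratic in its \(D\)-valued terms. Substitute polynomials for the variables and expand the difference of the two sides by the definitions. We get a sum of terms \(F_I\), where \(I\) is a set of coefficients of the polynomials, \(F_I\) depends only on these coefficients, and \(F_I\) vanishes if one of them does.

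    A variable of degree \(1\) contributes one coefficient to \(I\). A variable of degree \(2\) contributes either two coefficients linearly, or one coefficient quadratically, or one coefficient of \(w\) linearly. Hence \(I\) determines the exponent of \(s\), and \(F_I\) is a single monomial; in the \(\Delta\)-valued case we use \(v \cdot s^n = v s^{2n}\) here. At \(s = 1\) the sum of all \(F_I\) vanishes for all values of the coefficients, since the axiom holds in \(P\). By induction on \(I\) all \(F_I\) vanish. The same argument shows that the coefficientwise extension of \(\sigma\) is a sign map.

    \textit{Step 2: the filtration.} Let \(Q^j\) be generated by the monomials \(a s^n\), \(u \cdot s^n\), \(v s^n\) with \(n \geq j\). These are ideals satisfying \ref{f-comm}. Every component for \(P\) gives the identities from the list
    \begin{gather*}
        (ab) s^n = (a s^e)(b s^{n - e}), \quad
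        (a * b) s^n = a s^e * b s^{n - e}, \quad
        (u \circ v) s^n = (u \cdot s^e) \circ (v \cdot s^{n - e}), \\
        (u \tri a) s^n = (u \cdot s^e) \tri a s^{n - 2e}, \quad
        (u \cdot a) \cdot s^n = (u \cdot s^e) \cdot a s^{n - e}.
    \end{gather*}
    Recall that \(P\) is spatial and \(D_i\) is generated by the elements \(a * b\) coming from outside any given plane. So taking \(e = 0\) we get \ref{f-gen}, and taking \(e = 1\) we get \ref{f-deep} for \(r = 3\). Let \(\widehat P\) be the factor-ring by \(Q^7\). It contains \(P\), and central elements of \(P\) commute with all monomials.

    \textit{Step 3: the automorphisms.} Put \(\lambda = 1 + s^3\), it is invertible in \(\ZZ[s] / (s^7)\). For \(u \in \Delta_i[s]\) let
    \[
        u \cdot \lambda = u \dotplus \tau(u) s^3 \dotplus u \cdot s^3,
    \]
    where \(u \mapsto u \cdot s^3\) is the endomorphism \(u_n \cdot s^n \mapsto u_n \cdot s^{n + 3}\), \(w \mapsto s^6 w\). The definition of a sign map, (R16), and (R18) give
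    \begin{gather*}
        \tau(u \dotplus u') = \tau(u) \dotplus \tau(u') \dotplus [u, u'], \qquad
        \tau(v) = 2v \text{ for } v \in D_i[s], \\
        \tau(u) \tri a = 2 (u \tri a) + u \circ (u \cdot a), \qquad
        \tau(u) \cdot a = \tau(u \cdot a) = \inv a * (u \tri a).
    \end{gather*}
    It follows that \(u \mapsto u \cdot \lambda\) is additive, equals \(\lambda^2\) on \(D_i[s]\), and satisfies
    \[
        (u \cdot \lambda) \circ u' = \lambda (u \circ u'), \quad
        (u \cdot \lambda) \tri a = \lambda^2 (u \tri a), \quad
        (u \cdot \lambda) \cdot a = u \cdot \lambda a = (u \cdot a) \cdot \lambda.
    \]
    On \(\widehat P\) this map is unipotent, hence invertible. So for each \(k\) there is an automorphism \(t_k\) of level \(3\) acting on the root group of \(\alpha\) by \(\lambda^{(\alpha, \e_k)}\).

    Given \(\alpha\), choose \(k\) with \((\alpha, \e_k) = 1\). For long \(\alpha\) it is clear that \(t_k\) has no non-trivial fixed points in \(P_\alpha\). If \(u \in \Delta_k\) is fixed, then \(u \in D_k\) by comparing the coefficients of \(s^3\) modulo \(D_k\). Then \(\lambda^2 u = u\), and the coefficient of \(s^6\) gives \(u = \dot 0\).
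\end{proof}

\begin{theorem} \label{existence}
    Let \(\Phi\) be of type \(\mathsf A_\ell\), \(\mathsf B_\ell\), \(\mathsf D_\ell\), or \(\mathsf E_\ell\) with \(\ell \geq 3\). Then every spatial \(\Phi\)-ring arises from a group. In particular, an idempotent partial graded odd form ring of rank \(3\) without non-zero planar factor-rings arises from a group satisfying \textup{(C1)--(C5)} of \cite{bc-com-rel}. A simple idempotent ring of rank \(3\) either arises from a group or is planar.
\end{theorem}
\begin{proof}
    Let \(\Phi = \mathsf B_\ell\) and write \(P = P' / I\) as in lemma \ref{cover}. The group \(\St(P)\) is the factor-group of \(\St(P')\) by the central subgroup generated by all \(I_\beta\). Suppose that \(u \in P'_\Sigma\) has trivial image in \(\St(P)\). Then \(u = \prod_\beta z_\beta\) in \(\St(P')\) for some \(z_\beta \in I_\beta\), and the same equality holds in \(\St(\widehat{P'})\). By proposition \ref{action} and lemma \ref{scalars} we get \(u_\alpha = z_\alpha\) for all \(\alpha \in \Sigma\). So the image of \(u\) in \(P_\Sigma\) is trivial.

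    In the simply laced case \(P_\alpha\) commutes with \(P_\beta\) and \(P_\gamma\) whenever \(\alpha = \beta + \gamma\). So all \(P_\alpha\) are abelian, and the axioms from \cite[theorem 1]{root-graded} are multiadditive. The conclusion of lemma \ref{scalars} holds for \(\widehat P = P \otimes \ZZ[s] / (s^7)\) and the automorphisms multiplying each \(\widehat P_\alpha\) by \(\lambda^{(\alpha, \beta^\vee)}\), where \(\beta \in \Phi\). We apply proposition \ref{action} again.

    The remaining claims follow from lemma \ref{criterion}, since idempotency of \(P\) implies (C4) and (C5) for \(\St(P)\).
\end{proof}

\section{Planar rings}

Let \(R\) be a unital nonassociative ring. Upper unitriangular \(3 \times 3\) matrices over \(R\) form a group \(U(R)\), since no triple products occur in the associative law. Hence there is a planar ring \(P(R)\) of rank \(3\) with \(R_{ij} = R\) for distinct \(i, j \in \{1, 2, 3\}\), with the given multiplication, and with trivial root groups outside this plane. It is idempotent. Its Steinberg group \(\St_3(R)\) is generated by elements \(x_{ij}(a)\), additive in \(a\), with the relations
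\[
    [x_{ij}(a), x_{jk}(b)] = x_{ik}(ab), \qquad
    [x_{ij}(a), x_{ik}(b)] = [x_{ik}(a), x_{jk}(b)] = 1.
\]

The following example exploits the classical fact that Weyl elements force Moufang identities, see \cite[chapter 13]{faulkner-book}.

\begin{example} \label{collapse}
    Let \(K\) be a field and \(R\) be the unital \(K\)-algebra with the basis \(1, n, a, b\) such that \(na = b\), \(ba = 1\), and all other products of \(n\), \(a\), \(b\) are zero. We claim that \(\St_3(R) = 1\).

    We have \(n(nc) = (cn)n = 0\) for all \(c \in R\). So the multiplications by \(1 + n\) and by \(y = 1 - n\) are mutually inverse, both on the left and on the right. Put \(w = x_{12}(1 + n)\, x_{21}(-y)\, x_{12}(1 + n)\). The defining relations give
    \[
        \up w{x_{13}(c)} = x_{23}(-yc), \qquad \up w{x_{32}(c)} = x_{31}(cy).
    \]
    Conjugating the relation \([x_{13}(a), x_{32}(a)] = x_{12}(aa) = 1\) by \(w\), we obtain
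    \[
        1 = x_{21}(-(ya)(ay)) = x_{21}(-(a - b) a) = x_{21}(1).
    \]
    The normal closure of \(x_{21}(1)\) contains all generators.
\end{example}

To construct groups we use the following case of \cite[theorems II.5.6 and II.12.28]{bh}. Let \(Y\) be a simply connected simplicial complex built of equilateral triangles. Suppose that its simplices \(\sigma\) carry groups \(\Gamma_\sigma\) with compatible inclusions \(\Gamma_\sigma \leq \Gamma_{\sigma'}\) for \(\sigma' \subseteq \sigma\). The \textit{link} at a vertex \(\mu\) is the graph whose vertices are the cosets \(\Gamma_\mu / \Gamma_e\) for the edges \(e \ni \mu\) and whose edges are the cosets \(\Gamma_\mu / \Gamma_\sigma\) for the triangles \(\sigma \ni \mu\). If no link has a cycle of length less than \(6\), then all \(\Gamma_\sigma\) embed into their colimit.

\begin{prop} \label{domains}
    Let \(R = \bigcup_{n \geq 0} R_n\) be a filtered unital nonassociative algebra over a field \(K\) such that \(R_0 = K\) and \(\operatorname{gr} R\) has no zero divisors. Then \(P(R)\) arises from a group. Moreover, this group is \(\mathsf A_2\)-graded in the sense of \cite{wiedemann}, with the coordinate ring \(R\).
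\end{prop}
\begin{proof}
    Put \(R_n = 0\) for \(n < 0\). Let \(Y\) be the sector \(\mu_1 \geq \mu_2 \geq \mu_3\) in \(\RR^3 / \RR(1, 1, 1)\), triangulated with integer vertices. A vertex \(\mu\) splits the indices into blocks with equal \(\mu_i\). Its neighbours are \(\mu + \e_j\) for \(j\) the first index of a block and \(\mu - \e_i\) for \(i\) the last index of a block. Two such neighbours span a triangle with \(\mu\) if and only if \(i \neq j\).

    Let \(\Gamma_\mu\) consist of the matrices \(g\) with \(g_{ij} \in R_{\mu_i - \mu_j}\) whose diagonal blocks are invertible over \(K\). This is a group. Indeed, in a product \(g_{ij}\, g'_{jk}\, g''_{kl}\) of non-zero entries we have \(\mu_i \geq \mu_j \geq \mu_k \geq \mu_l\), so one of the factors lies in \(K\). For a simplex \(\sigma\) let \(\Gamma_\sigma = \bigcap_{\mu \in \sigma} \Gamma_\mu\).

    \textit{Step 1: the links.} Fix \(\mu\). A \textit{point} is a column \((x_p)\) with \(x_p \in \operatorname{gr}_{\mu_p - \mu_j} R\) for some \(j\), having a non-zero entry in the block of \(j\), considered up to \(K^*\). A \textit{line} is a row \((y_q)\) with \(y_q \in \operatorname{gr}_{\mu_i - \mu_q} R\) for some \(i\), having a non-zero entry in the block of \(i\), also up to \(K^*\). They are incident if \(\sum_p y_p x_p = 0\).

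    The group \(\Gamma_\mu\) acts on the incidence graph through the leading coefficients of its entries, by \(x \mapsto gx\) and \(y \mapsto yg^{-1}\). The required associativity holds for the same reason as above. By Gaussian elimination, the orbits of points are represented by the basic columns \(\e_j\) with \(j\) first in its block. The orbits of lines are represented by the basic rows \(\e_i^{\mathrm t}\) with \(i\) last in its block. The orbits of incident pairs are represented by the pairs of these with \(i \neq j\). The stabilizers of \(\e_j\) and \(\e_i^{\mathrm t}\) are \(\Gamma_\mu \cap \Gamma_{\mu + \e_j}\) and \(\Gamma_\mu \cap \Gamma_{\mu - \e_i}\). So the incidence graph is the link at \(\mu\).

    The link is bipartite and has no multiple edges, so it remains to check that two distinct lines have at most one common point. Normalize points to \((x_1, x_2, 1)\), \((x_1, 1, 0)\), \((1, 0, 0)\) and lines to \((1, y_2, y_3)\), \((0, 1, y_3)\), \((0, 0, 1)\).

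    Take two distinct lines \((1, y_2, y_3)\) and \((1, y'_2, y'_3)\). If \(y_2 = y'_2\), then their only common point is \((-y_2, 1, 0)\). Otherwise every common point is of the form \((x_1, x_2, 1)\), and two such points satisfy \((y_2 - y'_2)(x_2 - x'_2) = 0\). So \(x_2 = x'_2\), and then \(x_1 = x'_1\). For the other pairs of lines the incidence equations give the common point directly. Thus all \(\Gamma_\mu\) embed into the colimit \(\Gamma\).

    \textit{Step 2: the root subgroups.} The groups \(U(R) \cap \Gamma_\mu\) increase along the edges \(\mu \to \mu + \e_1\) and \(\mu \to \mu - \e_3\), and their union is \(U(R)\). Hence \(U(R)\) embeds into \(\Gamma\). Also \(\Gamma_0 = \mathrm{GL}(3, K)\). Let \(x_{13}(a) \in U(R)\) be the elementary matrix and \(x_{ij}(a) = \up w{x_{13}(a)}\), where \(w \in \Gamma_0\) is the permutation matrix with \(w(1) = i\) and \(w(3) = j\).

    The transposition \((1\, 2)\) lies in all \(\Gamma_{(n, n, 0)}\), and \((2\, 3)\) lies in all \(\Gamma_{(n, 0, 0)}\). So \(x_{23}(a)\) and \(x_{12}(a)\) are the usual elementary matrices of \(U(R)\). Any two non-opposite roots can be made positive by a permutation. Therefore the \(x_{ij}(a)\) satisfy the relations of \(\St_3(R)\), and all six copies of \(U(R)\) embed into the group they generate.

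    The elements \(x_{ij}(1)\, x_{ji}(-1)\, x_{ij}(1) \in \Gamma_0\) are monomial matrices, so they are Weyl elements. Finally, negative root subgroups meet \(U(R)\) trivially. Indeed, if \(x_{21}(a)\) or \(x_{32}(a)\) lies in \(U(R)\), then it commutes with \(x_{13}(1)\), so \(a = 0\). If \(x_{31}(a) \in U(R)\), then \(x_{32}(a) = [x_{31}(a), x_{12}(1)] \in U(R)\).
\end{proof}

\begin{theorem} \label{wild}
    Every free nonassociative unital algebra over a field is the coordinate ring of an \(\mathsf A_2\)-graded group. Among the idempotent partial graded odd form rings of rank \(3\), those arising from groups form a proper subclass that is not closed under factor-rings. In particular, this subclass cannot be defined by identities.
\end{theorem}
\begin{proof}
    A free algebra \(F\) is graded by degree, with \(F_0 = K\). It has no zero divisors, since for \(m, n \geq 1\) the multiplication \(F_m \otimes_K F_n \to F_{m + n}\) is injective. So proposition \ref{domains} applies. The algebra \(R\) from example \ref{collapse} is a factor-algebra of the free algebra \(F\) on two generators. Thus \(P(R) \neq 0\) is a factor-ring of \(P(F)\), the ring \(P(F)\) arises from a group, and \(\St(P(R)) = 1\).
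\end{proof}

\end{document}
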